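\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Wass}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
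\newcommand{\trho}{\tilde{\rho}}

\title{Mixing of Preconditioned Hamiltonian Monte Carlo\\ for Long Integration Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact preconditioned Hamiltonian Monte Carlo (HMC) on a Hilbert space is known to be geometrically ergodic when the integration time $T$ is small. We remove this restriction. Under the Hessian bound and the dissipativity condition of Glatt-Holtz and Mondaini, we find exactly the set of $T$ for which every admissible potential yields a Wasserstein spectral gap. Its first component is $0<T<\pi/\sqrt{1+\lambda_1L_1}$, where $\lambda_1$ is the top eigenvalue of the reference covariance and $L_1$ bounds the Hessian. For an individual potential and arbitrary $T$ we give a non-resonance condition which is necessary for geometric mixing, and which is sufficient under a weak non-degeneracy hypothesis. When the gradient of the potential grows sublinearly, the chain mixes geometrically if and only if $T$ is not a multiple of $\pi$. This last case includes the Bayesian recovery of a flow from point observations of a passive scalar, for which we prove a global Hessian bound.
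\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many sampling problems in Bayesian inversion and molecular simulation concern a measure on a function space which has a density with respect to a Gaussian. The preconditioned HMC algorithm of Beskos, Pinski, Sanz-Serna and Stuart \cite{BPSS} is defined directly on such a space. Each step draws a Gaussian velocity and follows a Hamiltonian flow for a time $T$. The purpose of the flow is to produce distant moves, so one does not want $T$ to be small.

The convergence theory on Hilbert spaces has nevertheless required small $T$. Geometric ergodicity of the exact algorithm was proved by Bou-Rabee and Eberle \cite{BE} with a two-scale coupling, and by Glatt-Holtz and Mondaini \cite{GM} with the weak Harris theorem of \cite{HMS}. Both proofs treat one step as a short-time perturbation of a linear motion. See also \cite{Pid} for convex potentials. The Outlook of \cite{GM} suggests that the restriction on $T$ is far from optimal. It also leaves open the paper's main example in the case of point observations.

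In finite dimensions, short times are likewise assumed in the contraction results of \cite{BEZ,CV,Mon}. Long trajectories of fixed length are treated in \cite{CLS} on a compact state space, and in \cite{DMS} when the full force grows sublinearly, which excludes Gaussian tails. For Gaussian tails there is a well-known obstruction: a mode whose half-period divides $T$ never mixes. The usual remedy is to change the algorithm by randomizing $T$; see \cite{BS} and the recent works \cite{MSWW,BR}. Here we keep $T$ fixed and ask for which values the chain mixes.

\subsection{Overview of the Main Results}

Let $\HH$ be a real, separable, infinite-dimensional Hilbert space with norm $|\cdot|$. Let $\cC$ be a symmetric, strictly positive, trace class operator on $\HH$ with largest eigenvalue $\lambda_1$. The target measure is
\[
\mu(dq)\propto e^{-U(q)}\mu_0(dq),\qquad \mu_0=\mathcal N(0,\cC).
\]
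Write $(q_t(q,v),v_t(q,v))$ for the solution of
\begin{equation}\label{eq:dyn}
\dot q_t=v_t,\qquad \dot v_t=-q_t-\cC DU(q_t),\qquad (q_0,v_0)=(q,v).
\end{equation}
The HMC kernel $P(q,\cdot)$ is the law of $q_T(q,v)$ for $v\sim\mu_0$. The hypotheses of \cite[Theorem 1.1]{GM} are
\begin{align}
&U\in C^2(\HH)\quad\text{and}\quad |D^2U(q)|\le L_1 &&\text{for all } q\in\HH,\tag{B1}\label{B1}\\
&|q|^2+\langle q,\cC DU(q)\rangle\ge L_2|q|^2-L_3 &&\text{for all } q\in\HH,\tag{B2}\label{B2}
\end{align}
with $L_2>0$ and $L_3\ge0$. We put $L_0=|DU(0)|$ and normalize $U(0)=0$.

For a cost $d\ge0$ on $\HH\times\HH$, let $\Wass_d(\nu_1,\nu_2)$ be the infimum of $\E\, d(X,Y)$ over all couplings $X\sim\nu_1$, $Y\sim\nu_2$. We use the costs
\begin{equation}\label{eq:cost}
\trho_{\beta,V}(x,y)=\sqrt{(|x-y|\wedge1)^\beta\,(1+V(x)+V(y))},\qquad 0<\beta\le1,
\end{equation}
where the weight $V(q)$ is $|q|^i$ with $i\in\NN=\{1,2,\dots\}$, or $e^{\eta|q|^2}$ with $\eta>0$. Replacing $|x-y|$ by $|x-y|/\varepsilon$ gives an equivalent cost, so $\beta=1$ corresponds to the cost in \cite{GM}.

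\begin{Def}
The kernel $P$ has a \emph{spectral gap for $(\beta,V)$} if there are $C_1,C_2>0$ and $n_0\ge0$ such that, for all probability measures $\nu_1,\nu_2$,
\begin{equation}\label{eq:gap}
\Wass_{\trho_{\beta,V}}(\nu_1P^n,\nu_2P^n)\le C_1e^{-C_2n}\,\Wass_{\trho_{\beta,V}}(\nu_1,\nu_2),\qquad n\ge n_0 .
\end{equation}
It is \emph{geometrically mixing} if there are $\beta\in(0,1]$ and $\eta_0>0$ for which this holds for every $V=|q|^i$, with $n_0=0$, and for every $V=e^{\eta|q|^2}$ with $\eta\le\eta_0$.
\end{Def}

We allow $n_0>0$ for the exponential weights because one long step may increase $|q|$ by a fixed factor. Geometric mixing gives exponential convergence to $\mu$ from every starting point, an $L^2(\mu)$ spectral gap, a law of large numbers and a central limit theorem; see Corollary \ref{cor:obs}.

In \cite{GM} the bound \eqref{eq:gap} is obtained, with $\beta=1$ and for all $n$, under the restriction
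\begin{equation}\label{eq:old}
T\le\min\Big\{\frac1{\sqrt{2(1+\lambda_1L_1)}},\ \frac{\sqrt{L_2}}{2\sqrt6\,(1+\lambda_1L_1)}\Big\}.
\end{equation}
Our first result gives the optimal range under the same hypotheses.

\begin{Thm}\label{thm:range}
Assume \eqref{B1} and \eqref{B2}, and let $T>0$ satisfy
\begin{equation}\label{eq:range}
\Big|\frac{k^2\pi^2}{T^2}-1\Big|>\lambda_1L_1\qquad\text{for every }k\in\NN .
\end{equation}
This holds in particular whenever $T<\pi/\sqrt{1+\lambda_1L_1}$. Then:
\begin{itemize}
\item[(i)] $P$ is geometrically mixing, with constants depending only on $T$, $L_0,\dots,L_3$, $\lambda_1$, $\Tr\cC$ and the weight.
\item[(ii)] $P$ has a spectral gap with $\beta=1$ for $V=e^{\eta|q|^2}$ with $\eta$ small, and for $V=|q|^i$ with $i$ large. Here the constants may depend on $U$ and $\cC$.
\end{itemize}
If \eqref{eq:range} fails, there is a quadratic $U$ satisfying \eqref{B1}, and \eqref{B2} for some $L_2>0$, for which $P$ has infinitely many invariant measures.
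\end{Thm}

Since $L_2\le1+\lambda_1L_1$, the first interval in \eqref{eq:range} is more than fifteen times longer than \eqref{eq:old}, and it does not shrink as $L_2\to0$.

For a given potential many more times may be admissible. Let $\VV=\cC^{1/2}\HH$ be the Cameron--Martin space, with norm $\|h\|=|\cC^{-1/2}h|$. We replace \eqref{B2} by the weaker requirement that, for some $c_0>0$ and $C\ge0$,
\begin{equation}\label{C}
W(h):=\tfrac12\|h\|^2+U(h)\ge c_0|h|^2-C\qquad\text{for all }h\in\VV.\tag{C}
\end{equation}

\begin{Def}
The time $T$ is \emph{non-resonant} if there is a constant $C$ with
\begin{equation}\label{NR}
\|h\|\le C\big(1+\|v_T(h,0)\|\big)\qquad\text{for all }h\in\VV.\tag{NR}
\end{equation}
It is \emph{degenerate} if there are $q\in\HH$ and $\xi\in\HH\setminus\{0\}$ such that $q_T(q,v+t\xi)=q_T(q,v)$ for all $v\in\HH$ and all $t\in\RR$.
\end{Def}

Non-resonance says that a particle released from rest far from the origin has, at time $T$, a fixed fraction of its energy in kinetic form. Degeneracy says that, from some starting point, the sampler ignores one component of the velocity altogether.

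\begin{Thm}\label{thm:crit}
Assume \eqref{B1} and \eqref{C}, and let $T>0$. If $P$ has a spectral gap for some $\beta$ and some polynomial weight, then $T$ is non-resonant. Conversely, if $T$ is non-resonant and not degenerate, then $P$ is geometrically mixing.
\end{Thm}

When the force is asymptotically linear, no separate non-degeneracy hypothesis is needed.

\begin{Cor}\label{cor:lin}
Assume \eqref{B1}. Suppose that $|DU(q)-Aq|=o(|q|)$ as $|q|\to\infty$, where $A$ is bounded and symmetric and the operator $I+\cC A$ on $\VV$ has spectrum in $(0,\infty)$. Let $\Omega=(I+\cC A)^{1/2}$. Then $P$ is geometrically mixing if and only if $\sin(\omega T)\neq0$ for every $\omega$ in the spectrum of $\Omega$. In particular, if $|DU(q)|=o(|q|)$, then
\[
P\text{ is geometrically mixing}\iff T\notin\pi\NN .
\]
\end{Cor}

The last statement places no restriction on the size of $L_1$. In Section \ref{sec:pde} we show that it applies to the passive scalar problem with point observations.

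\subsection*{Overview of the Proof}

Like \cite{GM}, we use the weak Harris theorem and bring two copies of the chain together by shifting the velocities of one of them. The hypotheses of that theorem must now be verified without a short-time expansion.

The Lyapunov structure comes from energy. Far from the origin the random velocity is negligible, and a step started from rest lowers $W$ by $\frac12\|v_T\|^2$. This is the mechanism of Hamiltonian descent methods in optimization; see \cite{WSF}. Since $W$ is infinite almost surely, we apply it to the difference between the chain and a Gaussian autoregression driven by the same noise. Under \eqref{eq:range} we obtain \eqref{NR} by applying the classical estimate of Dolph \cite{Dolph} to the velocity, in the spirit of Yorke's lower bound for periods \cite{Yorke}.

For general $T$ the derivative $D_vq_T$ can be singular with positive probability. We use time reversal to build loops along which the linearized chain is controllable. This is an orbit argument of the type used in \cite{JS}. Deriving mixing from linearized controllability and asymptotic compactness is a known strategy for randomly forced PDEs \cite{HM,KNS,LWXZZ}. Our control succeeds only with some probability $p>0$, and the copies may separate when it fails. The exponent $\beta$ compensates for this, as it does for iterated random functions which contract on average \cite{DF}.

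Finally, the correct shift depends on the velocity being shifted, so the Girsanov bound of \cite{GM} does not apply. Lemmas \ref{lem:swap} and \ref{lem:nudge} provide two substitutes, neither of which needs a third derivative of $U$.

\subsection*{Organization of the Manuscript}

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:det} treats the deterministic flow, Section \ref{sec:lyap} the Lyapunov bounds and Section \ref{sec:contr} the couplings. The results above are proved in Section \ref{sec:main}. Sections \ref{sec:fd} and \ref{sec:pde} contain the finite-dimensional case and the application, and Section \ref{sec:out} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $e_j$ be an orthonormal eigenbasis of $\cC$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and let $\Pi_N$ be the projection onto $\HH_N=\operatorname{span}(e_1,\dots,e_N)$. We write $(\cdot,\cdot)$ for the inner product of $\VV$. Then $|h|\le\lambda_1^{1/2}\|h\|$ and $\|\cC f\|\le\lambda_1^{1/2}|f|$, and $\cC:\HH\to\VV$ is compact. The measure $\sigma_m=\mu_0^{\otimes m}$ charges every nonempty open subset of $\HH^m$. We abbreviate
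\[
\cs=\cos T,\qquad \sn=\sin T,\qquad P^n_x=P^n(x,\cdot).
\]
Condition \eqref{B1} is assumed in Sections \ref{sec:prelim}--\ref{sec:main}. The phase spaces $\HH_\gamma$ of \cite{GM} are covered by replacing $(\HH,\cC)$ with $(\HH_\gamma,\cC^{1-2\gamma})$, which changes neither $\mu_0$ nor \eqref{eq:dyn}.

\subsection{The Hamiltonian Dynamics and the Chain}

The vector field in \eqref{eq:dyn} is $C^1$ and globally Lipschitz on both $\HH^2$ and $\VV^2$. It therefore generates a global $C^1$ flow $\Phi_t$ on each space. On $\VV^2$ the energy $W(q)+\frac12\|v\|^2$ is conserved. The flow is reversible:
\begin{equation}\label{eq:rev}
\Phi_T(q,v)=(q',v')\quad\Longrightarrow\quad\Phi_T(q',-v')=(q,-v).
\end{equation}

Let $F_n(q,\bv)$ be the position after $n$ steps with velocities $\bv=(v^1,\dots,v^n)$. Thus $Q_n=F_n(q,\bv)$ has law $P^n_q$ when $\bv\sim\sigma_n$. Duhamel's formula and induction give
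\begin{equation}\label{eq:Fn}
F_n(q,\bv)=\cs^nq+\sn\sum_{j=1}^n\cs^{n-j}v^j+\cC g_n(q,\bv),
\end{equation}
where $g_1=-\int_0^T\sin(T-t)DU(q_t)\,dt$ and $g_{n+1}=\cs g_n+g_1(F_n,v^{n+1})$. Each $g_n:\HH^{n+1}\to\HH$ is $C^1$ and Lipschitz. Its Lipschitz constant and its value at $0$ are bounded in terms of $n,T,\lambda_1,L_0,L_1$. In the same way,
\begin{equation}\label{eq:vT}
\|v_T(q,0)+\sn q\|\le C(1+|q|).
\end{equation}
Taking $q=e_j$ with $j\to\infty$ shows that \eqref{NR} forces $\sn\ne0$.

We write
\begin{equation}\label{eq:B}
B(q,v)=D_vq_T(q,v)=\sn I+\cC D_vg_1(q,v).
\end{equation}
If $\sn\ne0$, this operator is Fredholm of index zero on $\VV$, and its kernel in $\HH$ is contained in $\VV$. For $\xi\in\VV$ we have $B\xi=y(T)$, where $y(0)=0$, $\dot y(0)=\xi$ and
\begin{equation}\label{eq:jac}
\ddot y+M(q_t)y=0,\qquad M(q)=I+\cC D^2U(q).
\end{equation}
The operator $M(q)$ is self-adjoint on $\VV$, with spectrum in $[1-\lambda_1L_1,1+\lambda_1L_1]$. Hence \eqref{eq:range} is a special case of the following condition: there are real numbers $\ell_\pm$ such that
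\begin{equation}\label{G}
\ell_-\le M(q)\le\ell_+\ \text{ on $\VV$ for all }q\in\HH,\qquad k^2\pi^2/T^2\notin[\ell_-,\ell_+]\ \text{ for all }k\in\NN.\tag{G}
\end{equation}
Since $M-I$ is compact, we have $1\in[\ell_-,\ell_+]$, so \eqref{G} also forces $\sn\neq0$. When \eqref{B2} and \eqref{G} hold, we call a constant \emph{uniform} if it depends only on $T$, $\ell_\pm$, $L_0,\dots,L_3$, $\lambda_1$, $\Tr\cC$ and the chosen weight.

\subsection{Conditions on the Potential}

\begin{Lem}\label{lem:coer}
Condition \eqref{B2} implies \eqref{C}, with constants depending only on $\lambda_1,L_0,\dots,L_3$. Under \eqref{C},
\begin{equation}\label{eq:W}
C^{-1}\|h\|^2-C\le W(h)\le C(1+\|h\|^2),\qquad h\in\VV,
\end{equation}
the measure $\mu$ is well defined, and $P$ is reversible with respect to $\mu$.
\end{Lem}

\begin{proof}
The gradient of $W$ in $\VV$ is $\nabla W(h)=h+\cC DU(h)$. Assume \eqref{B2}, put $R^2=1+2L_3/L_2$, and solve $\dot h=-\nabla W(h)$ from a point $h_0$ with $|h_0|\ge R$. While $|h|\ge R$ we have $\langle h,\nabla W\rangle\ge\frac{L_2}2|h|^2$. So $|h|$ reaches $R$ in finite time, and until then $|\nabla W|\ge\frac{L_2}2|h|$ and
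\[
-\frac{d}{dt}W(h)=\|\nabla W\|^2\ge\frac{L_2}{2\lambda_1}\langle h,\nabla W\rangle=-\frac{L_2}{4\lambda_1}\frac d{dt}|h|^2 .
\]
Hence $W(h_0)\ge\inf_{|q|\le R}U(q)+\frac{L_2}{4\lambda_1}(|h_0|^2-R^2)$. This bound is trivial for $|h_0|\le R$, and \eqref{C} follows. The bounds \eqref{eq:W} follow from \eqref{C} and $|U(q)|\le C(1+|q|^2)$.

By Taylor's formula and Young's inequality,
\[
U(q)\ge U(\Pi_Nq)-\tfrac{c_0}2|\Pi_Nq|^2-C'(1+|q-\Pi_Nq|^2),
\]
with $C'$ independent of $N$. Choose $N$ with $2C'\lambda_{N+1}<1$. Integrating separately over low and high modes and using \eqref{C} gives $\int e^{-U}d\mu_0<\infty$.

For invariance we use Galerkin approximation, as in \cite{BPSS}. The flow $\Phi^N_t$ with potential $U\circ\Pi_N$ is a finite-dimensional Hamiltonian flow on the low modes and a rotation on the high modes. It thus preserves $e^{-U(\Pi_Nq)}\mu_0(dq)\mu_0(dv)$. By Gronwall's inequality, $\Phi^N_T\to\Phi_T$ pointwise, and the maps $\Phi^N_{-T}$ are bounded on bounded sets uniformly in $N$. Dominated convergence, for bounded continuous test functions with bounded support, shows that $\Phi_T$ preserves $\mu\otimes\mu_0$. Reversibility of $P$ now follows from \eqref{eq:rev}.
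\end{proof}

\subsection{The Weak Harris Theorem}

We will use that, for a continuous cost $d$, a bound $\Wass_d(P^n_x,P^n_y)\le\tau d(x,y)$ for all $x,y$ implies $\Wass_d(\nu_1P^n,\nu_2P^n)\le\tau\Wass_d(\nu_1,\nu_2)$; see \cite[Theorem 4.8]{Vil}. The next result is a form of \cite[Theorem 4.8]{HMS}. We recall its proof to show how the constants enter.

\begin{Thm}\label{thm:harris}
Let $d:\HH^2\to[0,1]$ and $V:\HH\to[0,\infty)$ be continuous. Suppose that, for some $N\in\NN$, $K>0$ and $p_0\in(0,1)$,
\begin{itemize}
\item[(a)] $P^NV\le V/8+K$;
\item[(b)] $\Wass_d(P^N_x,P^N_y)\le d(x,y)/2$ whenever $d(x,y)<1$;
\item[(c)] $\Wass_d(P^N_x,P^N_y)\le1-p_0$ whenever $V(x)+V(y)\le8K$.
\end{itemize}
Put $\hat d(x,y)^2=d(x,y)(1+V(x)+V(y))$. Then $\Wass_{\hat d}(P_x^{lN},P_y^{lN})\le Ce^{-cl}\hat d(x,y)$ for all $x,y,l$, where $C,c>0$ depend only on $K$ and $p_0$.
\end{Thm}

\begin{proof}
Let $b=p_0/(3K)$, $\Sigma=V(x)+V(y)$ and $d_b^2=d\,(1+b\Sigma)$. By the Cauchy--Schwarz inequality and (a),
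\[
\Wass_{d_b}(P^N_x,P^N_y)^2\le\Wass_d(P^N_x,P^N_y)\,(1+2bK+b\Sigma/8).
\]
The ratio of the right side to $d_b(x,y)^2$ is at most $5/6$ if $d<1$. If $d=1$, it is at most $1-p_0^2$ when $\Sigma\le8K$, and at most $(1+3bK)/(1+8bK)$ otherwise. Iterate, and use that $d_b$ and $\hat d$ are equivalent.
\end{proof}

If (b) holds for $N$, then $P^N$ does not increase $\Wass_d$. Hence (b) also holds for every multiple of $N$.

\section{A Priori Bounds and Controllability for the Deterministic Dynamics}\label{sec:det}

\begin{Prop}\label{prop:dolph}
Assume \eqref{B2} and \eqref{G}. Then \eqref{NR} holds with a uniform constant. Each $B(q,v)$ is invertible on $\VV$ and on $\HH$, and the inverses are bounded by a uniform constant. Consequently $v\mapsto q_T(q,v)$ is a diffeomorphism of $\HH$ with Lipschitz inverse, and $T$ is not degenerate.
\end{Prop}

\begin{proof}
We first show that every $\VV$-valued solution of \eqref{eq:jac} with $y(0)=0$ satisfies
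\begin{equation}\label{eq:dolph}
\|\dot y(0)\|\le C\|y(T)\|.
\end{equation}
Let $\ell$ and $r$ be the midpoint and half-length of $[\ell_-,\ell_+]$. By \eqref{G}, $r':=\min_k|k^2\pi^2/T^2-\ell|>r$. The function $w(t)=y(t)-(t/T)y(T)$ vanishes at $0$ and $T$, and
\[
\ddot w+\ell w=(\ell-M)w-(t/T)My(T).
\]
Expanding $w$ in a sine series gives, with norms in $L^2(0,T;\VV)$,
\[
r'\|w\|_{L^2}\le\|\ddot w+\ell w\|_{L^2}\le r\|w\|_{L^2}+C\|y(T)\|.
\]
Thus $\|y\|_{L^2}\le C\|y(T)\|$. The identity $T\dot y(0)=y(T)+\int_0^T(T-t)My\,dt$ now yields \eqref{eq:dolph}.

For $h\in\VV$, the velocity $y(t)=v_t(h,0)$ solves \eqref{eq:jac} with $y(0)=0$ and $\dot y(0)=-\nabla W(h)$. Hence $\|\nabla W(h)\|\le C\|v_T(h,0)\|$. By \eqref{B2} we have $|h|\le C(1+|\nabla W(h)|)$, and so
\[
\|h\|\le\|\nabla W(h)\|+\lambda_1^{1/2}(L_0+L_1|h|)\le C(1+\|\nabla W(h)\|).
\]
This proves \eqref{NR}.

By \eqref{eq:dolph}, $B$ is bounded below on $\VV$. Having index zero, it is invertible there. By \eqref{eq:B} it is injective on $\HH$, with inverse $\sn^{-1}\big(I-(B|_\VV)^{-1}\cC D_vg_1\big)$. Finally, by the Hadamard--L\'evy theorem, a $C^1$ map between Banach spaces whose derivative has a uniformly bounded inverse is a global diffeomorphism.
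\end{proof}

\begin{Prop}\label{prop:lin}
In the setting of Corollary \ref{cor:lin}, condition \eqref{C} holds. The time $T$ is non-resonant if and only if $\sin(T\Omega)$ is invertible on $\VV$, and in that case $T$ is not degenerate.
\end{Prop}

\begin{proof}
For every $\delta>0$ we have $|DU(q)-Aq|\le\delta|q|+C_\delta$. Hence $W(h)\ge\frac12\|\Omega h\|^2-\delta|h|^2-C'_\delta$, which gives \eqref{C}. Duhamel's formula relative to $\ddot q=-\Omega^2q$ gives, in $\VV$ and as $\|h\|\to\infty$,
\[
v_T(h,0)=-\Omega\sin(T\Omega)h+o(\|h\|),\qquad q_T(0,h)=\Omega^{-1}\sin(T\Omega)h+o(\|h\|).
\]
By the first formula, \eqref{NR} holds exactly when the self-adjoint operator $\sin(T\Omega)$ is bounded below, that is, invertible.

Suppose that this holds and that $T$ is degenerate, with direction $\xi$. Then $B\xi=0$ and $\sn\ne0$, so $\xi\in\VV$. Since $q_T$ is Lipschitz in its first argument, $q_T(0,t\xi)$ stays bounded in $\HH$ as $t\to\infty$. This contradicts the second formula.
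\end{proof}

Call $(q,\bv)\in\HH\times\HH^m$ \emph{regular} if $D_\bv F_m(q,\bv)$ maps $\VV^m$ onto $\VV$. By \eqref{eq:Fn} this operator depends continuously on $(q,\bv)$, so the regular points form an open set.

\begin{Prop}\label{prop:control}
Suppose that $\sn\neq0$ and that $T$ is not degenerate.
\begin{itemize}
\item[(i)] For each compact $\cK\subset\HH$ there are $m\in\NN$ and $p\in(0,1)$ such that
\begin{equation}\label{eq:reg}
\sigma_m\{\bv:(q,\bv)\text{ is regular}\}>p\qquad\text{for all }q\in\cK .
\end{equation}
\item[(ii)] For all $q,q'\in\HH$ there are $l$ and $\bv\in\HH^{2l}$ with $F_{2l}(q,\bv)=q'$.
\end{itemize}
\end{Prop}

\begin{proof}
For $w\in\HH$ define
\[
E_w(q,u)=F_2\big(q,(w,-v_T(q,w)+u)\big).
\]
By \eqref{eq:rev}, $E_w(\cdot,0)$ is the identity map. Put $\tilde B_w=D_uE_w(q,0)=B(q_T(q,w),-v_T(q,w))$.

We claim that $\tilde B_w$ is the adjoint of $B(q,w)$ on $\VV$. Let $y_1,y_2$ solve \eqref{eq:jac} along the trajectory from $(q,w)$, with $y_1(0)=0$, $\dot y_1(0)=\xi$, $y_2(T)=0$ and $\dot y_2(T)=-u$. Then $y_1(T)=B(q,w)\xi$ and $y_2(0)=\tilde B_wu$. The Wronskian $(\dot y_1,y_2)-(y_1,\dot y_2)$ is constant, so $(\xi,\tilde B_wu)=(B(q,w)\xi,u)$, as claimed.

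Fix $q$. The kernels of the operators $B(q,w)$, $w\in\HH$, are finite dimensional, and by non-degeneracy their intersection is trivial. So the intersection is already trivial for finitely many $w_1,\dots,w_l$. Taking orthogonal complements shows that
\begin{equation}\label{eq:onto}
(u_1,\dots,u_l)\mapsto\sum_{j=1}^l\tilde B_{w_j}u_j\quad\text{maps $\VV^l$ onto $\VV$.}
\end{equation}
The same operator maps $\HH^l$ onto $\HH$, because $f-\tilde B_{w_1}(f/\sn)\in\VV$ for all $f\in\HH$.

Consider the composition
\[
\mathcal E(\bu)=E_{w_l}(\cdots E_{w_2}(E_{w_1}(q,u_1),u_2)\cdots,u_l).
\]
Since each $E_w(\cdot,0)$ is the identity, $\mathcal E(0)=q$ and $D\mathcal E(0)$ is the operator in \eqref{eq:onto}. Moreover $\mathcal E(\bu)=F_{2l}(q,\bv(\bu))$ for a $C^1$ map $\bv(\cdot)$. Its derivative sends $\VV^l$ into $\VV^{2l}$, because the linearized flow preserves $\VV^2$. Hence $(q,\bv(0))$ is regular. By the inverse function theorem, the image of $\mathcal E$ contains a neighborhood of $q$ in $\HH$.

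The set of $q$ for which \eqref{eq:onto} holds for some $w_1,\dots,w_l$ is open and increases with $l$. So a single $m=2l$ serves for all $q\in\cK$. The left side of \eqref{eq:reg} is then positive on $\cK$, and it is lower semicontinuous by Fatou's lemma. This proves (i).

Reachability in an even number of steps is an equivalence relation, by \eqref{eq:rev}. We have just seen that its classes are open. Since $\HH$ is connected there is only one class, which proves (ii).
\end{proof}

\section{Foster--Lyapunov Structure}\label{sec:lyap}

\begin{Prop}\label{prop:lyap}
Assume \eqref{C} and \eqref{NR}. There are $\kappa\in(|\cs|,1)$ and $C$ such that, for all $n,q,\bv$,
\begin{equation}\label{eq:path}
\|\cC g_n(q,\bv)\|\le C\Big(1+\kappa^n|q|+\sum_{j=1}^n\kappa^{n-j}|v^j|\Big).
\end{equation}
Moreover, a bound of the form
\begin{equation}\label{eq:lyap}
P^nV\le C_V\kappa_V^nV+K,\qquad n\ge n_0,
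\end{equation}
holds for $V=|q|^i$ with $\kappa_V=\kappa^i$ and $n_0=0$. There is $\eta_0>0$ such that it also holds for $V=e^{\eta|q|^2}$, $\eta\le\eta_0$, with any prescribed $\kappa_V\in(0,1)$. Under \eqref{B2} and \eqref{G} the constants are uniform, once $\kappa_V$ is fixed.
\end{Prop}

\begin{proof}
Let $G(q)=q_T(q,0)$. For $h\in\VV$, conservation of energy gives $W(G(h))=W(h)-\frac12\|v_T(h,0)\|^2$. By \eqref{eq:W} and \eqref{NR}, $W(h)\le C'(1+\frac12\|v_T(h,0)\|^2)$ for some $C'>1$. Therefore
\[
W(G(h))\le(1-1/C')W(h)+1 .
\]
Iterating and using \eqref{eq:W} again, we find $m_0$ such that $\|G^{m_0}(h)\|\le\frac12\|h\|+C$ on $\VV$.

Write $F_n(q,\bv)=R_n+H_n$ with $H_n=\cC g_n(q,\bv)\in\VV$. By \eqref{eq:Fn}, $|R_n|\le|\cs|^n|q|+\sum_{j\le n}|\cs|^{n-j}|v^j|$, and
\begin{align*}
H_{n+m_0}&=\cs^{m_0}H_n+\cC g_{m_0}\big(R_n+H_n,(v^{n+1},\dots,v^{n+m_0})\big),\\
G^{m_0}(H_n)&=\cs^{m_0}H_n+\cC g_{m_0}(H_n,0).
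\end{align*}
Since $g_{m_0}$ is Lipschitz, subtracting gives
\[
\|H_{n+m_0}\|\le\tfrac12\|H_n\|+C\Big(1+|R_n|+\sum_{j=n+1}^{n+m_0}|v^j|\Big).
\]
For $n<m_0$ we have $\|H_n\|\le C(1+|q|+\sum_{j\le n}|v^j|)$. Iteration yields \eqref{eq:path} for any $\kappa<1$ which exceeds $\max\{|\cs|,2^{-1/m_0}\}$.

It follows that $|Q_n|\le C''(1+\kappa^n|q|+Z_n)$, where $Z_n=\sum_{j\le n}\kappa^{n-j}|v^j|$. By Jensen's inequality, $\E\phi(Z_n)\le\E\phi(|v^1|/(1-\kappa))$ for increasing convex $\phi$. Also $\E e^{t|v^1|^2}\le(1-2t\Tr\cC)^{-1/2}$ when $0\le2t\Tr\cC<1$. These facts give \eqref{eq:lyap} for polynomial weights.

For $V=e^{\eta|q|^2}$ with $\eta$ small they give $P^nV\le CV^{t_n}$, where $t_n=3(C'')^2\kappa^{2n}$. Choose $n_0$ with $t_{n_0}\le1$. For $x\ge1$ and $0<t\le1$ we have $x^t\le2+2^{1-1/t}x$, as one sees by comparing $x$ with $2^{1/t}$. Since $2^{-1/t_n}$ decays faster than any geometric sequence, \eqref{eq:lyap} follows.
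\end{proof}

The bound \eqref{eq:path} also provides compactness. Choose $1\le\varpi_j\to\infty$ with $\sum_j\varpi_j\lambda_j<\infty$, and set $|q|_*^2=\sum_j\varpi_j\langle q,e_j\rangle^2$. Then $|q|\le|q|_*\le C\|q\|$, and the closed balls of $|\cdot|_*$ are compact in $\HH$. By Fernique's theorem, $\E e^{t|v^1|_*}<\infty$ for all $t$. From \eqref{eq:Fn} and \eqref{eq:path},
\begin{equation}\label{eq:cpt}
|Q_n-\cs^nq|_*\le C_0(1+\kappa^n|q|+\zeta_n),\qquad\zeta_n=\sum_{j=1}^n\kappa^{n-j}|v^j|_* .
\end{equation}

\section{Pointwise Contractivity Bounds}\label{sec:contr}

For $\beta\in(0,1]$ and $\varepsilon>0$ we use the metric
\[
\rho(x,y)=\Big(\frac{|x-y|}{\varepsilon}\wedge1\Big)^\beta .
\]
The first proposition gives uniform bounds under \eqref{G}. The other two apply to general $T$.

\begin{Prop}\label{prop:unif}
Assume \eqref{B2} and \eqref{G}. There are uniform constants $\beta,\varepsilon,N$ such that $\Wass_\rho(P^N_x,P^N_y)\le\frac12\rho(x,y)$ whenever $\rho(x,y)<1$. For each $R>0$ there is $p(R)\in(0,1)$, depending only on $R$ and uniform constants, such that
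\[
\Wass_\rho(P^n_x,P^n_y)\le1-\tfrac12p(R)^n\qquad\text{if }|x-y|\le R\text{ and }(|\cs|^nR/\varepsilon)^\beta\le\tfrac12 .
\]
\end{Prop}

\begin{Prop}\label{prop:local}
Assume \eqref{C} and \eqref{NR}, and that $T$ is not degenerate. There are $m\in\NN$, $\alpha>0$ and $\beta_0\in(0,1]$ with the following property. For each $\beta\le\beta_0$ there are $C$, $\theta\in(0,1)$ and positive numbers $\varepsilon_k$ such that, for all $k\in\NN$,
\begin{equation}\label{eq:local}
\Wass_\rho(P^{km}_x,P^{km}_y)\le C(1+|x|)^{\alpha\beta}\theta^k\rho(x,y)\qquad\text{if }|x-y|\le\varepsilon\le\varepsilon_k .
\end{equation}
Under \eqref{B2} and \eqref{G} one can take $\beta_0=1$.
\end{Prop}

\begin{Prop}\label{prop:irred}
Under the hypotheses of Proposition \ref{prop:local}, let $R>0$ and let $\mathcal B$ be an open ball in $\HH$. Then $\inf_{|q|\le R}P^n(q,\mathcal B)>0$ for every sufficiently large $n$.
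\end{Prop}

In the couplings below, the difference of the two copies is written as $r+h$ with $r\in\HH$ and $h\in\VV$. The part $r$ is simply multiplied by $\cs$ at each step, and we try to remove $h$. Put $a=|r|+\|h\|$. For $\bv\in\HH^m$ and $\bu\in\VV^m$ define
\begin{align}
\Delta&=F_m(x+r+h,\bv+\bu)-F_m(x,\bv)-\cs^mr\notag\\
&=\cs^mh+\sn\sum_{j=1}^m\cs^{m-j}u^j+\cC\big[g_m(x+r+h,\bv+\bu)-g_m(x,\bv)\big].\label{eq:Delta}
\end{align}
Then $\Delta\in\VV$, and there is $\Lambda_m\ge2$, depending only on $m,T,\lambda_1,L_1$, with
\begin{equation}\label{eq:Lm}
\|\Delta\|\le\Lambda_m(a+\|\bu\|).
\end{equation}

\begin{Lem}\label{lem:swap}
Assume \eqref{B2} and \eqref{G}, and let $m=1$. There is a coupling $(v,v+u)$ of $\mu_0$ with itself, depending measurably on $(x,r,h)$, such that
\[
\|u\|\le Ca\quad\text{almost surely},\qquad\Prb(\Delta=0)\ge p(a):=\tfrac14e^{-C(1+a^2)} .
\]
The constant $C$ is uniform.
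\end{Lem}

\begin{proof}
Let $y=x+r+h$. By Proposition \ref{prop:dolph}, the equation $q_T(y,\Theta(v))=q_T(x,v)+\cs r$ defines a diffeomorphism $\Theta$ of $\HH$, and $D\Theta$ and its inverse are uniformly bounded. Put $\psi(v)=\Theta(v)-v$. Then
\[
|\psi(v)|\le C|q_T(x,v)+\cs r-q_T(y,v)|\le Ca .
\]
By \eqref{eq:Delta}, $\sn\psi(v)=-\cs h+\cC[g_1(x,v)-g_1(y,\Theta(v))]$. Hence $\|\psi\|\le Ca$, and $D\psi=\cC S$ for an operator $S$ on $\HH$ of norm at most $C$.

We bound the relative entropy of $\Theta_*\mu_0$ with respect to $\mu_0$. Let $\Theta_N(v)=v+\Pi_N\psi(v)$. Since $|D\Theta_N-D\Theta|\le C\lambda_{N+1}$, for large $N$ the operator $J=D\Theta_N|_{\HH_N}$ is invertible on $\HH_N$, with $|J^{-1}|\le C$. So $\Theta_N$ fixes the high modes and, given these, is a diffeomorphism of $\HH_N$. The finite-dimensional change of variables formula gives
\[
\mathrm{KL}\big((\Theta_N)_*\mu_0\,|\,\mu_0\big)=\E\Big[(\Pi_Nv,\Pi_N\psi)+\tfrac12\|\Pi_N\psi\|^2-\log|\det J|\Big].
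\]
By Gaussian integration by parts, the first term has mean $\E\Tr(J-I)$. The operators $J-I$ and $J^{-1}-I=-J^{-1}(J-I)$ have trace norm at most $C\Tr\cC$. Moreover $\log|\det J^{-1}|$ is at most the trace norm of $J^{-1}-I$. The entropy is therefore at most $C(1+a^2)$.

Since $\Theta_N\to\Theta$ pointwise, lower semicontinuity gives the same bound for $\Theta_*\mu_0$. The minimum of two probability measures has mass at least $\frac12e^{-\mathrm{KL}}$ \cite[Lemma 2.6]{Tsy}. Hence the measure
\[
\nu=\tfrac12(\Theta^{-1})_*(\mu_0\wedge\Theta_*\mu_0)
\]
has mass at least $p(a)$. It satisfies $\nu\le\mu_0/2$ and $\Theta_*\nu\le\mu_0/2$. We take as our coupling
\[
(\mathrm{id},\Theta)_*\nu+(\Theta,\mathrm{id})_*\nu+(\mathrm{id},\mathrm{id})_*(\mu_0-\nu-\Theta_*\nu).
\]
Both marginals equal $\mu_0$. The two coordinates differ by $0$ or by a value of $\pm\psi$, and $\Delta=0$ on the first part. Measurability holds because $\Theta$ and $\Theta^{-1}$ are jointly continuous in all variables and the minimum of two kernels on a Polish space is a kernel.
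\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unif}]
Let $z=y-x$. Iterating Lemma \ref{lem:swap} couples the two chains as $X_j$ and $Y_j=X_j+\cs^jz+h_j$, with $h_0=0$. Put $a_j=|\cs^jz|+\|h_j\|$. By \eqref{eq:Lm}, $\|h_{j+1}\|\le\Lambda_*a_j$ for a uniform $\Lambda_*\geq 1$, so $a_j\le(1+\Lambda_*)^j|z|$. As long as this last bound is at most $1$,
\[
\E\|h_{j+1}\|^\beta\le(1-p(1))\Lambda_*^\beta\big(\E\|h_j\|^\beta+|\cs|^{j\beta}|z|^\beta\big).
\]
Fix $\beta$ with $(1-p(1))\Lambda_*^\beta<1$. Then there are uniform $C$ and $\theta<1$ such that $\E|Y_N-X_N|^\beta\le C\theta^N|z|^\beta$ whenever $|z|\le(1+\Lambda_*)^{-N}$. The first claim follows on choosing $N$ with $C\theta^N\le\frac12$ and $\varepsilon=(1+\Lambda_*)^{-N}$.

If $|z|\le R$, then $h_1=\dots=h_n=0$ with probability at least $p(R)^n$. On that event $|Y_n-X_n|\le|\cs|^nR$, which gives the second claim.
\end{proof}

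For general $T$ the map $\Theta$ is not available. Instead we choose at random among finitely many constant shifts.

\begin{Lem}\label{lem:nudge}
Let $\cK$ be compact, suppose that \eqref{eq:reg} holds, and let $\epsilon_*>0$. There are $\delta\in(0,1]$ and $C_*$ with the following property. Whenever $\dist(x,\cK)\le\delta$ and $a\le\delta$, one can construct, measurably in $(x,r,h)$, a variable $\bv\sim\sigma_m$, a variable $\bu\in\VV^m$ and an event $\mathcal S$ with $\Prb(\mathcal S)\ge p$ such that
\[
\|\Delta\|\le\epsilon_*a\ \text{ on }\mathcal S,\qquad\bu=0\ \text{ off }\mathcal S,\qquad\|\Law(\bv+\bu)-\sigma_m\|_{\rm TV}\le C_*a .
\]
\end{Lem}

\begin{proof}
At a regular point $(q,\bw)$ there is a bounded linear map $\Gamma:\HH\times\VV\to\VV^m$ with
\[
D_\bv F_m(q,\bw)\Gamma(r,h)=-\cs^mh-\cC D_qg_m(q,\bw)(r+h).
\]
For $\bu=\Gamma(r,h)$, the expression \eqref{eq:Delta} would vanish if the bracket were replaced by $Dg_m(q,\bw)(r+h,\bu)$. Since $Dg_m$ is continuous, there is $\varrho>0$ such that $\|\Delta\|\le\epsilon_*a$ whenever $|x-q|$, $|\bv-\bw|$ and $a$ are all less than $\varrho$.

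Fix $q\in\cK$. By \eqref{eq:reg} and separability, finitely many of the resulting balls $\{|\bv-\bw_j|<\varrho_j\}$ cover a set of measure greater than $p$. Let $\Gamma_j$ be the corresponding maps and put
\[
\phi_j(\bv)=L\,(\varrho_j-|\bv-\bw_j|)^+,\qquad\chi_j=\frac{\phi_j}{\max\{1,\sum_i\phi_i\}} .
\]
The $\chi_j$ are Lipschitz, $\sum_j\chi_j\le1$, and $\int\sum_j\chi_j\,d\sigma_m\ge p$ if $L$ is large. Given $\bv$, select the index $j$ with probability $\chi_j(\bv)$ and set $\bu=\bu_j:=\Gamma_j(r,h)$. Let $\mathcal S$ be the event that an index is selected, and set $\bu=0$ otherwise. The bound on $\Delta$ holds when $|x-q|$ and $a$ are less than $\varrho(q):=\min_j\varrho_j$.

For measurable $f$ with $0\le f\le1$,
\begin{align*}
\E f(\bv+\bu)-\E f(\bv)
={}&\sum_j\E\big[(\chi_jf)(\bv+\bu_j)-(\chi_jf)(\bv)\big]\\
&+\sum_j\E\big[(\chi_j(\bv)-\chi_j(\bv+\bu_j))f(\bv+\bu_j)\big].
\end{align*}
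Each $\bu_j$ is deterministic. By the Cameron--Martin formula and Pinsker's inequality, the terms of the first sum are bounded by $\frac12\|\bu_j\|$. Those of the second are bounded by $\operatorname{Lip}(\chi_j)|\bu_j|$. This gives the total variation bound.

To finish, cover $\cK$ by finitely many balls with centers $q_i\in\cK$ and radii $\varrho(q_i)/2$, and take $\delta=1\wedge\min_i\varrho(q_i)/3$. For a given $x$ use the first $i$ with $|x-q_i|<\varrho(q_i)$.
\end{proof}

The probability $p$ in this lemma does not depend on the accuracy $\epsilon_*$. This is what allows the parameters below to be chosen in order.

\begin{proof}[Proof of Proposition \ref{prop:local}]
\emph{Step 1: parameters.} With the notation of \eqref{eq:cpt}, let $e^{c_1}=\E\exp(|v^1|_*/(1-\kappa))$. For $R_*\ge4c_1$ put $\cK=\{|q|_*\le C_0(2+R_*)\}$. We need $m$ and $p$ satisfying \eqref{eq:reg}, and $\beta_0$ such that
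\begin{equation}\label{eq:param}
\Lambda_m^{4\beta_0}\le e^{R_*},\qquad(1-p)\Lambda_m^{4\beta_0}<1 .
\end{equation}
In general we fix $R_*$, take $m$ and $p$ from Proposition \ref{prop:control}, and then take $\beta_0$ small. Under \eqref{B2} and \eqref{G} every point is regular for $m=1$, so \eqref{eq:reg} holds for any $p<1$. In that case \eqref{eq:param} holds with $\beta_0=1$ if $R_*$ is large and $p$ is close to $1$.

Given $\beta\le\beta_0$, let $\vartheta=\Lambda_m^\beta>1$. Choose $\epsilon_*\in(0,1)$ with $\epsilon_*^{2\beta}+(1-p)\vartheta^2\le\vartheta^{-2}$, and take $\delta$ and $C_*$ from Lemma \ref{lem:nudge}.

\emph{Step 2: the shifted process.} Let $z=y-x$ with $|z|\le\delta(1+\Lambda_m)^{-k}$. We run $k$ blocks of $m$ steps. Let $X_j$ be the chain from $x$ at time $jm$. Call block $j\ge0$ \emph{good} if $\dist(X_j,\cK)\le\delta$, and \emph{bad} otherwise. Define $Y_j=X_j+\cs^{jm}z+h_j$ recursively, with $h_0=0$, by
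\[
X_{j+1}=F_m(X_j,\bv),\qquad Y_{j+1}=F_m(Y_j,\bv+\bu).
\]
On a good block, $(\bv,\bu)$ is drawn as in Lemma \ref{lem:nudge} for $(X_j,\cs^{jm}z,h_j)$. On a bad block, $\bv\sim\sigma_m$ and $\bu=0$. Let $b_j=\epsilon_*$ if block $j$ is good and $\mathcal S$ occurs, and $b_j=\Lambda_m$ otherwise.

With $a_j=|\cs^{jm}z|+\|h_j\|$ we have $\|h_{j+1}\|\le b_ja_j$. So $a_j\le(1+\Lambda_m)^j|z|\le\delta$, as the lemma requires, and
\begin{equation}\label{eq:hk}
\|h_k\|\le|z|\sum_{l=0}^{k-1}|\cs|^{lm}\,b_l\cdots b_{k-1}.
\end{equation}
Given the past, the law of $Y_{j+1}$ is within $C_*a_j$ of $P^m(Y_j,\cdot)$ in total variation. Summing over the blocks,
\begin{equation}\label{eq:tv}
\|\Law(Y_k)-P^{km}_y\|_{\rm TV}\le kC_*(1+\Lambda_m)^k|z| .
\end{equation}

\emph{Step 3: bad blocks are rare.} Let $I_j$ be the indicator that block $j$ is bad. Fix $l<k$ and let $\mathcal N=\sum_{j=l}^{k-1}I_j$. By \eqref{eq:cpt}, block $j$ is good if $\kappa^j|x|\le\delta$ and $\zeta_{jm}\le R_*$. Hence
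\[
\mathcal N\le j(x)+\frac1{R_*}\sum_{j=l}^{k-1}\zeta_{jm},\qquad j(x)=1+\frac{\log((1+|x|)/\delta)}{\log(1/\kappa)} .
\]
The sum equals $\sum_it_i|v^i|_*/(1-\kappa)$ for deterministic $t_i\in[0,1]$ with $\sum_it_i\le k-l$. By independence and Jensen's inequality, its exponential has mean at most $e^{c_1(k-l)}$. Since $\vartheta^4\le e^{R_*}$ and $R_*\ge4c_1$, Jensen's inequality gives
\begin{equation}\label{eq:bad}
\E\,\vartheta^{4\mathcal N}\le\vartheta^{4j(x)}\vartheta^{4c_1(k-l)/R_*}\le\vartheta^{4j(x)+k-l}.
\end{equation}

\emph{Step 4: conclusion.} By the choice of $\epsilon_*$, the conditional mean of $b_j^{2\beta}\vartheta^{2-4I_j}$ given the past is at most $1$. So the product of these variables over $l\le j<k$ has mean at most $1$. The Cauchy--Schwarz inequality and \eqref{eq:bad} yield
\[
\E(b_l\cdots b_{k-1})^\beta\le\vartheta^{-(k-l)}\big(\E\,\vartheta^{4\mathcal N}\big)^{1/2}\le\vartheta^{2j(x)}\vartheta^{-(k-l)/2}.
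\]
Here $\vartheta^{2j(x)}\le C(1+|x|)^{\alpha\beta}$ with $\alpha=2\log\Lambda_m/\log(1/\kappa)$. Fix $\theta<1$ larger than $|\cs|^{m\beta}$ and $\vartheta^{-1/2}$. By \eqref{eq:hk} and subadditivity of $t\mapsto t^\beta$,
\[
\E|Y_k-X_k|^\beta\le C(1+|x|)^{\alpha\beta}\theta^k|z|^\beta .
\]
Since $\rho$ is a metric bounded by $1$, the left side of \eqref{eq:local} is at most $\varepsilon^{-\beta}\E|Y_k-X_k|^\beta$ plus the distance in \eqref{eq:tv}. For $|z|\le\varepsilon$ we have $|z|\le\varepsilon\rho(x,y)$. So the latter term is at most $\theta^k\rho(x,y)$ once $\varepsilon_k$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irred}]
By \eqref{eq:cpt} and Markov's inequality, there is a compact set $\cK$ with $\Prb(Q_n-\cs^nq\in\cK)\ge\frac12$ for all $n$ and all $|q|\le R$. The function $f_l=P^{2l}(\cdot,\mathcal B)$ is lower semicontinuous. It is positive at $q$ exactly when $F_{2l}(q,\bv)\in\mathcal B$ for some $\bv$. The open sets $\{f_l>0\}$ increase with $l$ by \eqref{eq:rev}, and they cover $\HH$ by Proposition \ref{prop:control}(ii). So there are $l$ and $p_1,\delta>0$ with $f_l>p_1$ on the $\delta$-neighborhood of $\cK$. If $|\cs|^nR<\delta$, it follows that $P^{n+2l}(q,\mathcal B)\ge p_1/2$ for $|q|\le R$.
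\end{proof}

\section{Main Results}\label{sec:main}

\begin{Thm}\label{thm:main}
Assume \eqref{B1}.
\begin{itemize}
\item[(i)] Under \eqref{B2} and \eqref{G}, $P$ is geometrically mixing with uniform constants.
\item[(ii)] Under \eqref{C} and \eqref{NR}, if $T$ is not degenerate, then $P$ is geometrically mixing.
\item[(iii)] Under \eqref{B2} and \eqref{G}, $P$ has a spectral gap with $\beta=1$ for $V=e^{\eta|q|^2}$, $\eta\le\eta_0$, and for $V=|q|^i$ with $i$ large.
\item[(iv)] If $P$ has a spectral gap for some $\beta$ and some $V=|q|^i$, then \eqref{NR} holds.
\end{itemize}
\end{Thm}

\begin{proof}
Conditions \eqref{B2} and \eqref{G} imply the hypotheses of (ii), by Lemma \ref{lem:coer} and Proposition \ref{prop:dolph}. So \eqref{eq:lyap} is available in (i)--(iii). We may work with $\trho(x,y)^2=\rho(x,y)(1+V(x)+V(y))$, which is equivalent to \eqref{eq:cost}. Put
\[
\tau_n=\sup_{x\ne y}\frac{\Wass_{\trho}(P^n_x,P^n_y)}{\trho(x,y)} .
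\]
Then $\tau_0=1$ and $\tau_{n+j}\le\tau_n\tau_j$. For $n\ge n_0$, the Cauchy--Schwarz inequality and \eqref{eq:lyap} give
\begin{equation}\label{eq:cs}
\Wass_{\trho}(P^n_x,P^n_y)^2\le\Wass_\rho(P^n_x,P^n_y)\big[1+2K+C_V\kappa_V^n(V(x)+V(y))\big].
\end{equation}
Let $\Lambda\ge1$ be a Lipschitz constant for $q_T$ in its first argument. Using the same velocities for both chains,
\begin{equation}\label{eq:sync}
\Wass_\rho(P^n_x,P^n_y)\le\Lambda^{\beta n}\rho(x,y).
\end{equation}
Thus $\tau_n\le C\Lambda^{\beta n/2}$ for $n\ge n_0$. To prove \eqref{eq:gap} it therefore suffices to find one $n$ with $\tau_n\le\frac12$.

\smallskip
\noindent\emph{Proof of (i).} Take $\beta,\varepsilon,N$ from Proposition \ref{prop:unif}, and let $R$ bound the diameter of $\{V\le8K\}$. For a large uniform $j$, the kernel $P^{jN}$ satisfies (a)--(c) of Theorem \ref{thm:harris} with $d=\rho$ and $p_0=\frac12p(R)^{jN}$. Since $\hat d=\trho$, the claim follows with uniform constants.

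\smallskip
\noindent\emph{Proof of (ii) and (iii).} Let $m,\alpha,\beta_0$ be as in Proposition \ref{prop:local}. We require
\begin{equation}\label{eq:choice}
\beta\le\beta_0,\qquad(1+|x|)^{\alpha\beta}\le C(1+V(x)),\qquad\kappa_V\Lambda^\beta<1 .
\end{equation}
One small $\beta$ satisfies this for all the weights, which is what (ii) needs. In case (iii), $\beta=1$ satisfies it for the stated weights.

In \eqref{eq:cs} with $n=km\geq n_0$, use \eqref{eq:local} for the term with $1+2K$ and \eqref{eq:sync} for the other term. For $|x-y|\le\varepsilon\le\varepsilon_k$ this gives
\[
\Wass_{\trho}(P^{km}_x,P^{km}_y)^2\le C\big[\theta^k+(\kappa_V\Lambda^\beta)^{km}\big]\trho(x,y)^2,
\]
with $C$ independent of $k$ and $\varepsilon$. Fix $k$ large, and put $N=km$ and $\varepsilon=\varepsilon_k$. Then
\begin{equation}\label{eq:near}
\Wass_{\trho}(P^N_x,P^N_y)\le\tfrac12\trho(x,y)\qquad\text{if }|x-y|\le\varepsilon .
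\end{equation}

For distant points we apply Theorem \ref{thm:harris} with $d=1\wedge\trho$. If $d(x,y)<1$ then $|x-y|<\varepsilon$, so \eqref{eq:near} gives (b) for all multiples of $N$. Condition (a) holds for large multiples by \eqref{eq:lyap}. For (c), choose a ball $\mathcal B$ about $0$ with $d\le\frac12$ on $\mathcal B\times\mathcal B$, run the two chains independently, and apply Proposition \ref{prop:irred} to the bounded set $\{V\le8K\}$. So the theorem applies to some multiple $N'$ of $N$.

Since $\rho\le d$, we have $\trho\le\hat d$, with equality when $|x-y|\ge\varepsilon$. Define $\tau'_n$ like $\tau_n$, with the supremum restricted to $|x-y|\ge\varepsilon$. We conclude that $\tau'_{lN'}\to0$ as $l\to\infty$. As $\tau'_{n+j}\le\tau'_n\tau_j$, also $\tau'_{lN}\to0$. By \eqref{eq:near},
\[
\tau_{lN}\le\max\big\{\tau'_{lN},\tfrac12\tau_{(l-1)N}\big\}.
\]
Hence $\tau_{lN}\to0$, which proves (ii) and (iii).

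\smallskip
\noindent\emph{Proof of (iv).} For all $x,y$ we have $|x|^{i/2}\le\trho_{\beta,V}(x,y)+(1+|y|)^{i/2}$. Applying \eqref{eq:gap} to $\delta_q$ and $\delta_0$ therefore gives
\[
\E|F_n(q,\bv)|^{i/2}\le C_1e^{-C_2n}|q|^{i/2}+C(n).
\]
Let $G(q)=q_T(q,0)$ as before. Since $F_n$ is Lipschitz, $|F_n(q,\bv)-G^n(q)|\le C(n)$ with probability at least $\frac12$, uniformly in $q$. So for some large even $n$,
\begin{equation}\label{eq:Gn}
|G^n(q)|\le\tfrac12|q|+C\qquad\text{for all }q\in\HH .
\end{equation}
If $\sn=0$, then \eqref{eq:Fn} gives $\langle G^n(te_j),e_j\rangle\ge t-C\lambda_j(1+t)$ for $t>0$. This contradicts \eqref{eq:Gn} for large $j$ and $t$. Hence $\sn\ne0$.

By \eqref{eq:rev}, $q=q_T(G(q),-v_T(q,0))$, and so $|G^2(q)-q|\le C|v_T(q,0)|$. Since $G$ is Lipschitz and $n$ is even, $|G^n(q)-q|\le C|v_T(q,0)|$. With \eqref{eq:Gn} this gives $|q|\le C(1+|v_T(q,0)|)$. For $h\in\VV$, \eqref{eq:vT} now yields
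\[
|\sn|\,\|h\|\le\|v_T(h,0)\|+C(1+|h|)\le C(1+\|v_T(h,0)\|),
\]
which is \eqref{NR}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:range} and \ref{thm:crit} and Corollary \ref{cor:lin}]
Theorem \ref{thm:crit} is Theorem \ref{thm:main}(ii) and (iv). Together with Proposition \ref{prop:lin} it gives Corollary \ref{cor:lin}. The positive part of Theorem \ref{thm:range} is Theorem \ref{thm:main}(i) and (iii) with $\ell_\pm=1\pm\lambda_1L_1$.

Suppose that \eqref{eq:range} fails for some $k$. Put $\omega=k\pi/T$ and
\[
U(q)=\frac{\omega^2-1}{2\lambda_1}\langle q,e_1\rangle^2 .
\]
Then \eqref{B1} holds, and \eqref{B2} holds with $L_2=\min\{1,\omega^2\}$ and $L_3=0$. The first coordinate oscillates with frequency $\omega$, so each step multiplies it by $(-1)^k$. The other coordinates evolve as for $U=0$. Thus the product of any symmetric law for the first coordinate with the $\mu_0$-law of the others is invariant.
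\end{proof}

\begin{Cor}\label{cor:obs}
Assume \eqref{B1} and \eqref{C}, and that $P$ is geometrically mixing with exponent $\beta$. Then $\mu$ is the only invariant probability measure. For $V=|q|^i$, or $V=e^{\eta|q|^2}$ with $\eta$ small,
\[
\Wass_{\trho_{1,V}}(P^n_q,\mu)\le\Wass_{\trho_{\beta,V}}(P^n_q,\mu)\le Ce^{-C_2n}\sqrt{1+V(q)},\qquad n\ge n_0 .
\]
The norm of $P$ on the mean-zero subspace of $L^2(\mu)$ is at most $e^{-C_2}$. If $|f(x)-f(y)|\le C\trho_{\beta,V}(x,y)$ for a polynomial weight $V$, then $\frac1n\sum_{j\le n}f(Q_j)$ satisfies the strong law of large numbers and the central limit theorem from every starting point.
\end{Cor}

\begin{proof}
Theorem \ref{thm:main}(iv) gives \eqref{NR}, and hence \eqref{eq:lyap}. Invariance gives $\int V\wedge R\,d\mu\le\int(C_V\kappa_V^nV+K)\wedge R\,d\mu$. Letting $n$ and then $R$ tend to infinity, $\int V\,d\mu\le K$. The displayed bound now follows from \eqref{eq:gap}, and it implies uniqueness.

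For the $L^2$ bound we argue as in \cite{HSV}. If $f$ is bounded, Lipschitz and has mean zero, then $\|P^nf\|_{L^2(\mu)}\le C_fe^{-C_2n}$. Since $P$ is self-adjoint, the spectral measure of $f$ is supported in $[-e^{-C_2},e^{-C_2}]$. Such $f$ are dense in the mean-zero subspace.

By \cite[Appendix A]{GM}, applied with the metric $|x-y|^\beta$, both limit theorems hold for $\trho_{\beta,\bar V}$-Lipschitz observables under two conditions. The bound \eqref{eq:gap} must hold with $n_0=0$ for the weights $\bar V$ and $\bar V^2$, and one must have $P^n\bar V^2\le\bar\kappa^n\bar V^2+C$ with $\bar\kappa<1$. Let $w=1+|q|^{2i}$, choose $N$ with $P^Nw\le\frac12w+C$, and put $\bar V^2=\sum_{0\le j<N}P^jw$. Then $w\le\bar V^2\le Cw$ and $P\bar V^2\le\bar V^2-\frac12w+C$. Both conditions follow.
\end{proof}

\section{Implications for the Finite Dimensional Setting}\label{sec:fd}

In the proof of Theorem \ref{thm:main}(i)--(iii), infinite dimension was used only to deduce $\sn\ne0$. In finite dimensions this can always be arranged by a change of time scale.

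\begin{Cor}
Let $W\in C^2(\RR^d)$ satisfy $\ell_-\le D^2W\le\ell_+$ and $\langle q,\nabla W(q)\rangle\ge c|q|^2-C$ for some $c>0$. Consider exact HMC for the density proportional to $e^{-W}$, with identity mass matrix and integration time $T$. If $k^2\pi^2/T^2\notin[\ell_-,\ell_+]$ for all $k\in\NN$, and in particular if $T<\pi/\sqrt{\ell_+}$, then the chain is geometrically mixing.
\end{Cor}

\begin{proof}
Let $\omega=\pi/(2T)$. In the time variable $\omega t$ the algorithm is \eqref{eq:dyn} with $\cC=\omega^{-2}I$, $U=W-W(0)-\frac12\omega^2|q|^2$ and integration time $\pi/2$. Thus $\sn=1$ and $M=\omega^{-2}D^2W$, and the hypotheses give \eqref{B1}, \eqref{B2} and \eqref{G}.
\end{proof}

No convexity is required, since $\ell_-$ may be negative.

\section{Application to Point Observations of a Passive Scalar}\label{sec:pde}

We now consider the inverse problem of \cite{BGK}. The unknown is a divergence free vector field $q$ on $\TT^2$, and $\theta=\theta(q)$ solves
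\[
\partial_t\theta+q\cdot\nabla\theta=\varkappa\Delta\theta,\qquad\theta(0)=\theta_0,
\]
with $\varkappa>0$. Fix $s>1$ and $\theta_0\in H^s(\TT^2)$. Let $\HH$ be a Hilbert space of divergence free fields which embeds continuously in $H^s(\TT^2)$ and carries the prior $\mu_0$. The potential is
\begin{equation}\label{eq:U}
U(q)=\big|\Gamma^{-1/2}(\mathcal Y-\mathcal O(\theta(q)))\big|^2 .
\end{equation}
Here $\mathcal Y$ is a finite data vector, $\Gamma$ is a positive definite matrix, and $\mathcal O$ is linear with
\[
|\mathcal O(\phi)|\le C\|\phi\|_\infty,\qquad\|\phi\|_\infty=\sup_{[0,t^*]\times\TT^2}|\phi| .
\]
This includes observations at points in space and time. For such $\mathcal O$, the bounds on $DU$ and $D^2U$ in \cite{GM} grow like $\exp(c|q|^a)$, so the mixing theorem there does not apply.

\begin{Thm}\label{thm:pde}
The potential \eqref{eq:U} belongs to $C^2(\HH)$, and $U$, $DU$ and $D^2U$ are bounded on $\HH$. Consequently $P$ is geometrically mixing if and only if $T\notin\pi\NN$.
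\end{Thm}

We use the following facts from \cite[Section 8]{GM}. The map $q\mapsto\theta(q)$ is $C^2$ from $H^s$ to $C([0,t^*];H^s)$, and $\|\theta\|_\infty\le\|\theta_0\|_{L^\infty}$. Its directional derivatives $\psi^\xi$ and $\psi^{\xi,\xi'}$ lie in $L^2(0,t^*;H^{s+1})$ and have time derivatives in $L^2(0,t^*;H^{s-1})$. Since $\xi$ and $\xi'$ are divergence free, their equations take the form
\begin{equation}\label{eq:forced}
\partial_t\phi+q\cdot\nabla\phi=\varkappa\Delta\phi+\nabla\cdot g,\qquad\phi(0)=0,
\end{equation}
with $g=-\xi\theta$ and $g=-\xi'\psi^\xi-\xi\psi^{\xi'}$, respectively.

The missing ingredient is a bound for \eqref{eq:forced} which does not depend on $q$. Such a bound was anticipated in \cite{GM}, where the stationary problem is treated. It follows from the classical truncation method of De Giorgi and Stampacchia; compare \cite[Chapter III]{LSU}.

\begin{Lem}\label{lem:dg}
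A solution of \eqref{eq:forced} with the above regularity satisfies $\|\phi\|_\infty\le C(\varkappa,t^*)\|g\|_\infty$.
\end{Lem}

\begin{proof}
By linearity assume $\|g\|_\infty\le1$. For $k\ge0$ let $\phi_k=(\phi-k)^+$, and let $A(k)$ be the space-time measure of $\{\phi>k\}$. Test \eqref{eq:forced} with $\phi_k$. The transport term vanishes because $q$ is divergence free, so
\[
\frac d{dt}\|\phi_k\|_{L^2}^2+\varkappa\|\nabla\phi_k\|_{L^2}^2\le\varkappa^{-1}\big|\{\phi(t)>k\}\big| .
\]
Integrate in time and apply Ladyzhenskaya's inequality $\|f\|_{L^4}^4\le C\|f\|_{L^2}^2(\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2)$. For $k'>k$ we obtain
\[
(k'-k)^4A(k')\le\int_0^{t^*}\!\!\int_{\TT^2}\phi_k^4\le C'A(k)^2,\qquad C'=C'(\varkappa,t^*).
\]
Let $\bar A=t^*|\TT^2|$, $\bar k=(256\,C'\bar A)^{1/4}$ and $k_n=\bar k(1-2^{-n})$. Then $A(k_{n+1})\le16^{n-1}A(k_n)^2/\bar A$, and induction gives $A(k_n)\le16^{-n}\bar A$. Hence $\phi\le\bar k$. The same argument applies to $-\phi$.
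\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
Since $s>1$, we have $\HH\subset H^s\subset C(\TT^2)$, so $U$ is $C^2$. Two applications of Lemma \ref{lem:dg} give
\[
\|\psi^\xi\|_\infty\le C|\xi|,\qquad\|\psi^{\xi,\xi'}\|_\infty\le C|\xi||\xi'|,
\]
with $C$ independent of $q$. Thus $q\mapsto\mathcal O(\theta(q))$ is bounded together with its first two derivatives, and the same is true of $U$. Corollary \ref{cor:lin} applies with $A=0$.
\end{proof}

\section{Outlook}\label{sec:out}

Theorem \ref{thm:range} and Corollary \ref{cor:lin} determine the admissible times exactly. The general criterion in Theorem \ref{thm:crit} falls short of an unconditional equivalence only at times which are both degenerate and non-resonant. We know of no example of such a time, but we have not been able to rule one out.

Our results decide whether the chain mixes geometrically, and do not give the best rate. The constants in Theorem \ref{thm:main}(i) are uniform but not sharp, and those in (ii) and (iii) rest on compactness. The choice of $T$ which maximizes the rate remains open. So does the corresponding question for the discretized, Metropolis-adjusted algorithm, where rejections far from the origin must also be controlled.

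\end{document}
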